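\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PoA}{\mathsf{PoA}}
\newcommand{\PoS}{\mathsf{PoS}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{The Price of Stability for Simultaneous First Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Price of Stability ($\PoS$) of simultaneous first-price auctions for the standard classes of complement-free valuations.
\begin{itemize}
\item \textsf{Independent valuations}: The tight $\PoS$ is $1-1/e\approx 0.6321$ for OXS, gross substitutes, submodular and XOS bidders, and $1/2$ for subadditive bidders. Both numbers equal the Price of Anarchy, so selecting the best equilibrium does not improve the worst-case guarantee.

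\item \textsf{Deterministic valuations}: For XOS and subadditive bidders, the same two bounds are tight even under complete information. In contrast, gross substitutes bidders with complete information are known to have an efficient equilibrium.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A simple way to sell a set $M$ of $m$ items is to run one first-price auction per item, all at the same time. Each bidder $i$ has a monotone valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, called her \emph{type}. The types are drawn independently from a known prior $\mathbf{V}$. Bidder $i$ learns her own type and places a bid $b_{iy}\ge0$ on every item $y$. Each item goes to a highest bidder. If $i$ wins the set $S_i$, her utility is $v_i(S_i)-\sum_{y\in S_i}b_{iy}$.

Ties are resolved by a \emph{priority rule}. Every item has a linear order on the bidders and goes to the first highest bidder in that order. The orders may be random, independently across items and independently of types and bids. Lexicographic and uniformly random tie-breaking are special cases.

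\begin{definition}[Equilibria]
A strategy maps each type of a bidder to a distribution over bid vectors. A strategy profile $\mathbf{s}$ is a \emph{Bayesian Nash Equilibrium} if no type of any bidder can raise her expected utility by changing her bid vector. For deterministic valuations this is a mixed Nash equilibrium.
\end{definition}

Let $\SW(\mathbf{V},\mathbf{s})=\E[\sum_i v_i(S_i)]$, and let $\OPT(\mathbf{V})$ be the expected welfare of the best allocation. The Price of Anarchy ($\PoA$) \cite{KP99} compares these quantities at the worst equilibrium, and the Price of Stability \cite{ADKTWR08} at the best one.

\begin{definition}[Price of Stability]
For a class of priors,
\[
\PoS~=~\inf_{\mathbf{V}}\ \sup_{\mathbf{s}}\ \frac{\SW(\mathbf{V},\mathbf{s})}{\OPT(\mathbf{V})}.
\]
The supremum ranges over all priority rules and all their equilibria. The infimum ranges over the priors in the class that have $0<\OPT<\infty$ and admit an equilibrium.
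\end{definition}

We consider the usual hierarchy of complement-free valuations \cite{LLN06}:
\[
\text{OXS}\ \subsetneq\ \text{gross substitutes}\ \subsetneq\ \text{submodular}\ \subsetneq\ \text{XOS}\ \subsetneq\ \text{subadditive}.
\]
For these classes the $\PoA$ is settled. It is $1-1/e$ from OXS through XOS, and $1/2$ for subadditive bidders \cite{ST13,FFGL13,CKST16}. The $\PoS$ has been much less clear, for two reasons.

First, the instance that gives $1-1/e$ in \cite{CKST16} has deterministic gross substitutes valuations. It therefore also has a fully efficient equilibrium, and its loss can be blamed on poor coordination. One could hope that every market of substitutes has a much better equilibrium than the $\PoA$ suggests.

Second, an upper bound on the $\PoS$ must cover \emph{all} equilibria of a multi-item auction. A bidder may hedge by bidding on several substitutes, correlate her bids across items, or place losing bids that only keep a price high.

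For one item, Jin and Lu \cite{JL23} proved that $\PoS=\PoA=1-1/e^2$ under independent values. To our knowledge, $1-1/e^2\approx0.8647$ has also been the best stated upper bound on the $\PoS$ for each of the five classes above.

\subsection{Our results}

We close the gap for all five classes under independent valuations, and for the two largest classes under deterministic valuations.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & Deterministic Valuations & Independent Valuations\\
\hline
Single item & $1$ \ (folklore) & $1-1/e^2$ \ \cite{JL23}\\
\hline
OXS, gross substitutes & $1$ \ \cite{KC82,B99,HKMN11} & $1-1/e$ \ [Theorem~\ref{thm:independent}]\\
\hline
Submodular & open & $1-1/e$ \ [Theorem~\ref{thm:independent}]\\
\hline
XOS & $1-1/e$ \ [Theorem~\ref{thm:xos}] & $1-1/e$ \ [Theorem~\ref{thm:independent}]\\
\hline
Subadditive & $1/2$ \ [Theorem~\ref{thm:subadditive}] & $1/2$ \ [Theorem~\ref{thm:subadditive}]\\
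\hline
\end{tabular}
\end{center}

Our starting point is the key idea of Jin and Lu \cite{JL23}. They perturb a $\PoA$-worst instance by letting its strong bidder have value zero with a small probability. This barely changes the welfare, but it pins down the bottom of the bid distributions and removes the good equilibria.

In Section~\ref{sec:independent} we apply this idea to a variant of the grid instance of \cite{CKST16}. Every bidder gets a rare null type and a slight private preference that conflicts with the efficient allocation. The null type removes bids that serve only as threats. To handle hedging, we leave each unit of demand exactly one substitute, and study the lowest bid on the cheapest item. All equilibria then turn out to have exactly the same welfare.

Under complete information there are no types to perturb. In Section~\ref{sec:xos} we instead make the bundles of the efficient allocation slightly smaller than some competing bundles. A correlation inequality shows that few bidders use them in any equilibrium.

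Theorems~\ref{thm:independent} and~\ref{thm:xos} are the main results. They hold separately for every priority rule, and they make no assumption against overbidding. Theorem~\ref{thm:subadditive} is a short observation about a known instance, included to complete the picture. We do not settle the case of deterministic submodular valuations.

\subsection{Related works}

Bikhchandani \cite{B99} and Hassidim, Kaplan, Mansour and Nisan \cite{HKMN11} showed that pure equilibria of simultaneous first-price auctions correspond to Walrasian equilibria. These are efficient, and they exist for gross substitutes \cite{KC82}. The latter paper also proved $\PoS=O(\sqrt{(\log m)/m})$ for valuations with complements, and asked for the gaps in its $\PoA$ and $\PoS$ bounds to be closed.

The guarantees $1-1/e$ and $1/2$ are due to Syrgkanis and Tardos \cite{ST13} and to Feldman, Fu, Gravin and Lucier \cite{FFGL13}. Christodoulou, Kov\'acs, Sgouritsa and Tang \cite{CKST16} showed that both are tight for the worst equilibrium. Theirs is the closest earlier work. The grid of items, the slices of that grid and the equal-utility price distribution used below all come from their construction. Roughgarden \cite{R14} derived inefficient approximate equilibria from communication lower bounds, a method that likewise concerns the worst equilibrium. See \cite{RST17} for a survey.

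For a single item, the tight $\PoA$ and $\PoS$ are due to Jin and Lu \cite{JL22,JL23}. Voudouris \cite{V20} bounded the pure $\PoS$ of simple combinatorial auctions with budgets, measured in liquid welfare. Recent work on the worst equilibrium treats budgets \cite{KST26}, pacing strategies \cite{FKL26} and large supply \cite{HSV26}.

\section{Notation and Preliminaries}
\label{sec:prelim}

The lower bounds in all our theorems follow from the known guarantees.

\begin{proposition}[\cite{ST13,FFGL13}]
\label{prop:lower}
With independent valuations, every Bayesian Nash Equilibrium of simultaneous first-price auctions has $\SW\ge(1-1/e)\cdot\OPT$ if all types are XOS, and $\SW\ge\frac12\cdot\OPT$ if all types are subadditive.
\end{proposition}

Our instances have finitely many types. In an equilibrium, almost every bid vector that a type plays is a best response, and we discard null sets without comment. Given an equilibrium, a bidder $k$ and an item $y$, we use the following notation.
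\begin{itemize}
\item $B_{ky}$ is the CDF of the bid $b_{ky}$, over $k$'s type and her randomization.
\item $G_{ky}(c)=\prod_{r\ne k}B_{ry}(c)$ is the probability that no rival of $k$ bids above $c$.
\item $w_{ky}(c)$ is the probability that $k$ wins $y$ by bidding $c$. Thus $w_{ky}(c)\le G_{ky}(c)\le w_{ky}(c')$ for $c<c'$.
\item $\lambda_y$ is the supremum of the support of the price of $y$, and $h_y=1-\lambda_y$ is the \emph{headroom} of $y$.
\end{itemize}

The next lemma says that, for a bidder who values an item at $1$, no bid is better than paying the top price and winning surely. It adapts the classical argument about the top of the bid support in a single-item auction (cf.\ \cite{L99}).

\begin{lemma}[Headroom]
\label{lem:headroom}
Suppose that all marginal values $v_i(S\cup\{y\})-v_i(S)$ lie in $[0,1]$. In every equilibrium:
\begin{enumerate}
\item The price of an item is almost surely at most the largest marginal value that the winner's type has for it. In particular, all bids are at most $1$.
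\item $(1-c)\cdot G_{ky}(c)\le h_y$ for all $k$, $y$ and $c\ge0$.
\item A type with $v_i(C)=|C|$ has expected utility at least $\sum_{y\in C}h_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If Item~1 failed, some type would gain by replacing the offending bids with zero. For Item~3, bid slightly above $\lambda_y$ on each $y\in C$ and zero elsewhere.

For Item~2 we drop the index $y$. Suppose that a best response of $k$ bids $b$ on $y$. Lowering only this bid to $c'<b$ loses at most $w_k(b)-w_k(c')$ in value and saves $b\,w_k(b)-c'w_k(c')$ in payment. Hence $(1-c')w_k(c')\le(1-b)w_k(b)$.

Let $\mu_k\le1$ be the supremum of the support of $B_k$. For $c<c'<\mu_k$, take best responses with $b\in(c',\mu_k]$. They give $(1-c')G_k(c)\le(1-b)G_k(\mu_k)$. Letting $b\to\mu_k$ and $c'\to c$,
\begin{equation}
\label{eq:top}
(1-c)\,G_k(c)~\le~(1-\mu_k)\,G_k(\mu_k)\qquad\text{for all } c<\mu_k.
\end{equation}
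Choose $j$ with $\mu_j=\lambda$. Item~2 holds for $j$, by \eqref{eq:top} when $c<\lambda$ and trivially when $c\ge\lambda$. For any $k$ and $c\ge\mu_k$ we have $G_k(c)=\prod_rB_r(c)\le G_j(c)$, so Item~2 holds for such $c$. Then \eqref{eq:top} extends it to $c<\mu_k$.
\end{proof}

The equilibria that we exhibit in Sections~\ref{sec:independent} and~\ref{sec:xos} use one bid distribution. For $n\ge2$ and $p\in(0,1)$, let $z=(1-p)^{n-1}$ and define the atomless CDF
\[
H_p(b)~=~\frac1p\left(\Big(\frac{z}{1-b}\Big)^{1/(n-1)}-(1-p)\right),\qquad b\in[0,1-z].
\]

\begin{lemma}[Focal bids]
\label{lem:focalbids}
Suppose that each of $n-1$ rivals independently enters with probability $p$ and then bids on an item according to $H_p$. All other rival bids on the item are zero. Let $\mathcal{E}$ be the event that no rival enters, and let $W_b$ be the event that the bid $b$ wins. Then $(1-b)\Pr[W_b]=z$ for $b\in(0,1-z]$, and
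\[
\Pr[W_b\setminus\mathcal{E}]~\le~b\cdot\Pr[W_b]\qquad\text{for all } b\ge0.
\]
\end{lemma}

\begin{proof}
For $b=0$ both sides of the inequality vanish. For $b>0$ we have $\mathcal{E}\subseteq W_b$, and $\Pr[W_b]$ equals $z/(1-b)$ if $b\le1-z$ and $1$ otherwise. So $(1-b)\Pr[W_b]\le z=\Pr[\mathcal{E}]$, which rearranges to the claim.
\end{proof}

\section{Independent Valuations with Substitutes}
\label{sec:independent}

\begin{theorem}[Tight $\PoS$]
\label{thm:independent}
For independent valuations from any class between OXS and XOS, the Price of Stability is $1-1/e$.
\end{theorem}

By Proposition~\ref{prop:lower}, it suffices to give OXS instances all of whose equilibria are inefficient.

\begin{example}
\label{ex:independent}
Fix $n\ge2$, $\eps\in(0,1)$ and any priority rule. The bidders are the elements of $\mathbb{Z}_n$, and the $m=n^n$ items are the vectors $x=(x_i)_{i\in\mathbb{Z}_n}$ with entries in $\mathbb{Z}_n$. The \emph{owner} of $x$ is bidder $\sum_ix_i \bmod n$. An \emph{$i$-line} is a set of $n$ items that agree outside coordinate $i$.
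\begin{itemize}
\item With probability $\eps$, bidder $i$ is \emph{null} and values every set at $0$.
\item Otherwise she draws $\theta_i\in\mathbb{Z}_n$ uniformly and \emph{targets} the items with $x_i=\theta_i$. She gives weight $a_i(x)=1$ to her targets, weight $1-\eps$ to the other items that she owns, and weight $0$ to all remaining items. Her valuation is
\[
v_i(S)~=\sum_{i\text{-lines }L}\ \max_{x\in S\cap L}a_i(x),\qquad\text{where }\max\emptyset=0.
\]
\end{itemize}
\end{example}

Each type is a sum of unit-demand valuations on disjoint sets. It is therefore OXS, with marginal values in $[0,1]$. Each $i$-line contains exactly one target of a non-null bidder $i$ and exactly one item that she owns. If these two differ, we call the second her \emph{backup} on that line. A bidder is \emph{idle} on an item if she is null or gives it weight $0$.

Let $p=(1-\eps)/n$ be the probability that a given bidder targets a given item, and let $z=(1-p)^{n-1}$. The grid has one crucial property: a rival $r\ne i$ targets either all items of an $i$-line $L$ or none of them. Let $\mathcal{E}_L$ be the event that no rival of $i$ targets $L$, so that $\Pr[\mathcal{E}_L]=z$.

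Values and payments add up over $i$-lines. Hence a bid vector of $i$ is a best response exactly when it is optimal on each $i$-line.

\subsection{The focal equilibrium}

In the \emph{focal} strategy profile, every bidder bids on each of her targets independently according to $H_p$, and bids zero on all other items.

\begin{lemma}[Equilibrium]
\label{lem:independent:focal}
The focal strategy profile is a Bayesian Nash Equilibrium.
\end{lemma}

\begin{proof}
Bidding zero is optimal for a null bidder. Consider a non-null bidder $i$, an $i$-line $L$, and arbitrary bids on $L$. Her value from $L$ is at most $1$ on the event $\mathcal{E}_L$. Outside that event it is at most the number of items of $L$ that she wins. By Lemma~\ref{lem:focalbids}, the expectation of this second contribution is at most her expected payment. So her utility from $L$ is at most $z$. The focal bid on her target attains $z$.
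\end{proof}

Call a strategy profile \emph{focused} if, almost surely, every bidder bids a positive amount on each of her targets and zero on all other items. The focal equilibrium is focused.

\begin{lemma}[Efficiency]
\label{lem:independent:efficiency}
The following hold in Example~\ref{ex:independent}:
\begin{enumerate}
\item $\OPT\ge(1-\eps)^2\,m$.
\item Every focused strategy profile has $\SW=\big(1-(1-p)^n\big)\,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give every item to its owner. A non-null bidder then gets at least $1-\eps$ from each of her $m/n$ lines, which proves Item~1.

Under a focused profile, each targeted item goes to a bidder who targets it. If a bidder wins her backup on a line $L$, she does so with a zero bid. Then no rival targets $L$, so she also wins her target on $L$ and the backup adds nothing. The welfare thus equals the number of targeted items, which proves Item~2.
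\end{proof}

\subsection{Uniqueness of the equilibrium welfare}

We now prove that every equilibrium is focused. The first step is the argument of \cite{JL23}: since all bidders may be null at once, nobody can afford to bid on an item that is worthless to her (Lemma~\ref{lem:idle}).

The main step shows that no item has headroom above $z$ (Lemma~\ref{lem:cheap}). Take the item with the largest headroom, and consider the lowest bid on it among the bidders who target it. This bid essentially wins only when no rival targets the item. In that event the backup is available for free, so the bidder does little better than by relying on the backup alone. But the backup is worth only $1-\eps$, and its headroom is no larger. If the largest headroom exceeded $z$, she would rather pay the top price for her target. Ties at the lowest bid need a separate argument.

Once all headrooms are at most $z$, no positive bid on a backup is profitable (Lemma~\ref{lem:focused}). For the rest of this section, fix an arbitrary equilibrium.

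\begin{lemma}
\label{lem:idle}
A bidder who is idle on an item bids zero on it.
\end{lemma}

\begin{proof}
Suppose that an idle bidder bids a positive amount on $x$ with positive probability. With positive probability she does so while all her rivals are null. Then an idle bidder wins $x$ at a positive price, contradicting Item~1 of Lemma~\ref{lem:headroom}.
\end{proof}

Consider a non-null bidder $k$ and a $k$-line $L$ with target $x$ and backup $y$. By Lemma~\ref{lem:idle}, her play on $L$ consists of a bid $b$ on $x$ and a bid $c$ on $y$. Let $X$ and $Y$ be the events that she wins $x$ and $y$. If $L$ has no backup, set $c=0$ and $Y=\emptyset$. Her expected utility from $L$ is
\begin{equation}
\label{eq:line}
U~=~(1-b)\Pr[X]+(1-\eps)\Pr[Y\setminus X]-c\Pr[Y].
\end{equation}
Since $k$ is the only owner of $y$, Lemma~\ref{lem:idle} also gives
\begin{equation}
\label{eq:zero}
\text{a rival who does not target $L$ bids zero on $y$.}
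\end{equation}

\begin{lemma}
\label{lem:cheap}
Every item $x$ has headroom $h_x\le z$.
\end{lemma}

\begin{proof}
Let $x$ have the largest headroom $h$, and suppose that $h>z$. For each bidder $k$, consider her type $\theta_k=x_k$ and the $k$-line through $x$. She can bid slightly above $\lambda_x$ on $x$ and zero on the rest of the line. So every best response of this type has
\begin{equation}
\label{eq:secure}
U~\ge~h.
\end{equation}
Let $\beta_k$ be the infimum of the support of this type's bid on $x$, and let $\beta=\min_k\beta_k$. Call $k$ \emph{pooled} if this type bids exactly $\beta$ on $x$ with positive probability.

\medskip\noindent
\textbf{Case (I). At most one bidder is pooled.}
Consider a best response $(b,c)$ of a bidder $k$ on her line $L$ through $x$, and write $\mathcal{E}=\mathcal{E}_L$. Let
\[
\eta~=~\Pr[X\setminus\mathcal{E}]~\le~\sum_{r\ne k}\Pr[\,r\text{ targets }x\text{ and }b_{rx}\le b\,].
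\]
We can make $\eta$ arbitrarily small. If there is a pooled bidder, take her as $k$ and take $b=\beta$. Otherwise take $k$ with $\beta_k=\beta$ and best responses with $b\searrow\beta$.

Dropping the payment for $x$ from \eqref{eq:line} gives
\begin{align*}
U&~\le~\eps\Pr[X]+(1-\eps)\Pr[X\cup Y]-c\Pr[Y]\\
&~\le~\eps z+(1-\eps)\big(\Pr[\mathcal{E}\cup Y]-c\Pr[Y]\big)+\eta.
\end{align*}
The expression in the large parentheses is at most $h$, as we check in three cases.
\begin{itemize}
\item If there is no backup, it equals $z<h$.
\item If $c>0$, then $\mathcal{E}\subseteq Y$ by \eqref{eq:zero}. It equals $(1-c)\Pr[Y]$, which is at most $h_y\le h$ by Lemma~\ref{lem:headroom}.
\item If there is a backup and $c=0$, then on $\mathcal{E}\cup Y$ all rivals bid zero on $y$. It is at most $G_{ky}(0)\le h_y\le h$.
\end{itemize}
With \eqref{eq:secure} we obtain $\eps(h-z)\le\eta$. This is false for small $\eta$.

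\medskip\noindent
\textbf{Case (II). At least two bidders are pooled.}
With positive probability, two pooled bidders both bid $\beta$ on $x$ while everybody else is null. One of the two loses. Hence some pooled bidder $k$ has a best response $(\beta,c)$ with
\[
\Pr[X]<\Pr[X^+],\qquad\text{where } X^+=\{\text{no rival bids above $\beta$ on $x$}\}.
\]
We claim that
\begin{equation}
\label{eq:assoc}
\Pr[X\cap Y]~\ge~\Pr[X]\cdot\Pr[Y\mid X^+].
\end{equation}
This is trivial if there is no backup. Otherwise, condition on the priority orders of $x$ and $y$. Then $X$, $X^+$ and $Y$ are intersections, over the rivals $r$, of events $X_r$, $X_r^+$ and $Y_r$ that depend only on $r$'s bids.

If $k$ precedes $r$ in the order of $x$, then $X_r=X_r^+$. If not, then $X_r=\{b_{rx}<\beta\}$. On this event $r$ does not target $x$, so by \eqref{eq:zero} she places the lowest possible bid on $y$. In both cases $\Pr[X_r\cap Y_r]\ge\Pr[X_r]\cdot\Pr[Y_r\mid X_r^+]$.

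Multiply these inequalities over the independent rivals. On the right, the first factor depends only on the order of $x$, and the second only on the order of $y$. The two orders are independent of each other and of $X^+$, so averaging over them gives \eqref{eq:assoc}.

Now let $\gamma=1-\beta-(1-\eps)\Pr[Y\mid X^+]$. By \eqref{eq:line} and \eqref{eq:assoc},
\[
U~\le~(1-\eps-c)\Pr[Y]+\gamma\Pr[X].
\]
Raising the bid on $x$ to slightly above $\beta$ yields, in the limit, the utility $(1-\eps-c)\Pr[Y]+\gamma\Pr[X^+]$. This cannot exceed $U$, and $\Pr[X]<\Pr[X^+]$, so $\gamma\le0$. Lemma~\ref{lem:headroom} now gives
\[
U~\le~(1-\eps-c)\Pr[Y]~\le~(1-\eps)(1-c)\Pr[Y]~\le~(1-\eps)h~<~h,
\]
which contradicts \eqref{eq:secure}.
\end{proof}

\begin{lemma}[Uniqueness]
\label{lem:focused}
Every equilibrium of Example~\ref{ex:independent} is focused.
\end{lemma}

\begin{proof}
Suppose that a best response of $k$ bids $c>0$ on a backup $y$, and let $w=w_{ky}(c)$. By \eqref{eq:zero}, every positive bid wins $y$ with probability at least $z$. The marginal value of $y$ is at most $1-\eps$. So lowering the bid to $c'\in(0,c)$ loses at most $(1-\eps)(w-z)$ in value, and it saves at least $cw-c'$ in payment. Letting $c'\to0$,
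\[
(1-\eps)(w-z)~\ge~cw~>~0.
\]
Hence $w-z>cw$, that is, $(1-c)w>z$. This contradicts Lemmas~\ref{lem:headroom} and~\ref{lem:cheap}.

Together with Lemma~\ref{lem:idle}, this shows that positive bids are placed only on targets. Thus $B_{rx}(0)\ge1-p$ for all $r$ and $x$. On the other hand, for every $k$,
\[
\prod_{r\ne k}B_{rx}(0)~=~G_{kx}(0)~\le~h_x~\le~(1-p)^{n-1}.
\]
Therefore $B_{rx}(0)=1-p$ for all $r$ and $x$, so bids on targets are almost surely positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Under every priority rule, Example~\ref{ex:independent} has an equilibrium by Lemma~\ref{lem:independent:focal}. By Lemmas~\ref{lem:independent:efficiency} and~\ref{lem:focused}, each of its equilibria satisfies
\[
\frac{\SW}{\OPT}~\le~\frac{1-\big(1-(1-\eps)/n\big)^n}{(1-\eps)^2}.
\]
Letting $\eps\to0$ gives the bound $1-(1-1/n)^n$ for $n$ bidders. This tends to $1-1/e$.
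\end{proof}

\section{Deterministic XOS Valuations}
\label{sec:xos}

\begin{theorem}[Tight $\PoS$]
\label{thm:xos}
For deterministic XOS valuations, the Price of Stability is $1-1/e$.
\end{theorem}

Again only the upper bound needs proof. Each bidder below takes part in many markets, against different rivals.

\begin{example}
\label{ex:xos}
Fix $n\ge4$ and any priority rule. Let $q=n+\lceil\sqrt n\rceil\le2n$ and $\kappa=1/(3n^3)$. Choose $T$ so large that $\delta:=(n+1)/\sqrt T\le\kappa^2$.
\begin{itemize}
\item The bidders are the points of $[n]^T$, and the \emph{markets} are the axis-parallel lines of this grid. The $n$ \emph{members} of a market are labelled $1,\dots,n$ by the varying coordinate. Each bidder is a member of $T$ markets, and two bidders share at most one market.
\item Each market has its own set of items $(x,o)\in[n]^n\times[q]$.
\item Bidder $i$ has $n+1$ \emph{clauses}. For $\ell\in[n]$, her \emph{slice} $A_{i\ell}$ consists of the items with $x_k=\ell$ in each of her markets, where $k$ is her label in that market. Her \emph{own clause} $O_i$ consists of the items with $o=k$ in each of her markets.
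\item Her valuation is $v_i(S)=\max_C|S\cap C|$, over her clauses $C$.
\end{itemize}
\end{example}

These valuations are XOS, with marginal values in $\{0,1\}$. Each slice has $K=Tn^{n-1}q$ items, each own clause has $(n/q)K$ items, and the total number of items is $m=n^TK$. The own clauses are pairwise disjoint, so
\begin{equation}
\label{eq:xos:opt}
\OPT~\ge~(n/q)\,m.
\end{equation}

\subsection{The focal equilibrium}

In the focal strategy profile, each bidder picks one of her slices uniformly at random. She bids on each of its items independently according to $H_{1/n}$, and bids zero elsewhere.

\begin{lemma}[Equilibrium]
\label{lem:xos:focal}
The focal strategy profile is a mixed Nash equilibrium.
\end{lemma}

\begin{proof}
Let $z=(1-1/n)^{n-1}$ and fix a bidder. In a market where her label is $k$, call a \emph{block} a maximal set of items that agree on $x_r$ for all $r\ne k$. She has $K/q$ blocks in total, and each of her clauses has at most $q$ items in each block. The slice picked by a rival contains a given block entirely or misses it. All rivals miss it with probability $z$.

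For any bid vector, her value is at most a sum over blocks. A block contributes $q$ if all rivals miss it, and otherwise the number of its items that she wins. By Lemma~\ref{lem:focalbids}, the expected contributions of the second kind are at most her expected payment. So her utility is at most $(K/q)\cdot qz=Kz$. The focal strategy earns at least $z$ per item of the chosen slice, which attains this bound.
\end{proof}

\subsection{Inefficiency of all equilibria}

The proof has three steps. First, since a bidder's markets are independent, she gains little from choosing her clause after the auction. She can thus be treated as committed to one clause (Lemma~\ref{lem:commit}). Second, this makes the headroom of an item comparable to an explicit decreasing function of the probabilities with which bidders are committed to it (Lemma~\ref{lem:item}). Third, a correlation inequality shows that frequent use of the smaller own clauses is incompatible with equilibrium (Lemma~\ref{lem:own}).

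Fix an arbitrary equilibrium. For a bid vector $b_i$, let $C_i=C_i(b_i)$ be the first clause that maximizes $\E[\,|S_i\cap C|\mid b_i]$. Say that $i$ is \emph{active} on the items of $C_i$. Activity depends only on her own bid vector, so it is independent across bidders.

\begin{lemma}
\label{lem:commit}
Every bidder $i$ satisfies $\E[v_i(S_i)]\le\E[\,|S_i\cap C_i|\,]+\delta K$.
\end{lemma}

\begin{proof}
By Item~1 of Lemma~\ref{lem:headroom}, a non-member never wins an item of a market at a positive price. Hence the allocation is almost surely unchanged if all bids of non-members are replaced by zero.

Make this replacement and condition on $b_i$. What $i$ wins in a market now depends only on the bids of its other members and on the priority orders of its items. These data are independent across her $T$ markets. So for each clause $C$, the variable $|S_i\cap C|$ is a sum of $T$ independent terms in $[0,K/T]$. Its standard deviation is at most $K/\sqrt T$. The expected maximum of these $n+1$ variables therefore exceeds their largest mean by at most $(n+1)K/\sqrt T=\delta K$.
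\end{proof}

For an item $y$, let $p_{iy}$ be the probability that $i$ is active on $y$. It can be positive only for the $n$ members of $y$'s market. Define
\[
\xi_y=\sum_ip_{iy},\qquad R_y=\Pr[\text{the winner of $y$ is active on $y$}]-\E[\text{price of }y],\qquad\Delta_y=\xi_yh_y-R_y.
\]
Dropping the index $y$, we have $\Delta=\Delta^{(1)}+\Delta^{(2)}+\Delta^{(3)}$, where
\begin{align*}
\Delta^{(1)}&=\textstyle\sum_i\E\big[\one\{i\text{ is active}\}\cdot\big(h-(1-b_i)\,G_i(b_i)\big)\big],\\
\Delta^{(2)}&=\textstyle\sum_i\E\big[\one\{i\text{ is active, places a highest bid, and loses}\}\cdot(1-b_i)\big],\\
\Delta^{(3)}&=\E\big[\one\{\text{the winner is inactive}\}\cdot\text{price}\big].
\end{align*}
All three terms are nonnegative by Lemma~\ref{lem:headroom}. We write $\E_y$ for the average over all $m$ items.

\begin{lemma}
\label{lem:average}
$\E_y[\Delta_y]\le\delta$ and $\E_y[(\xi_y-1)h_y]\ge-\delta$.
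\end{lemma}

\begin{proof}
Let $u$ be the sum of the bidders' expected utilities, divided by $m$. Lemma~\ref{lem:commit} gives $u\le\E_y[R_y]+\delta$.

By Item~3 of Lemma~\ref{lem:headroom}, the expected utility of $i$ is at least $\sum_{y\in C}h_y$ for each of her clauses $C$. Averaging over $C\sim C_i$ and summing over $i$ gives $u\ge\E_y[\xi_yh_y]$, which proves the first claim. Averaging instead over a uniformly random slice gives $u\ge\E_y[h_y]$, because each item lies in exactly one slice of each of $n$ bidders. Since $R_y\le\xi_yh_y$, the second claim follows.
\end{proof}

For $t_1,\dots,t_j\in[0,1]$, let
\[
\zeta(t_1,\dots,t_j)~=~\max_i\prod_{r\ne i}(1-t_r).
\]
This function is nonincreasing and $1$-Lipschitz in each argument, and appending a zero argument does not change it. Let $Z_y$ be $\zeta$ applied to the $n$ members' probabilities $p_{iy}$.

Threat bids can push $h_y$ far below $Z_y$, but essentially only when some bidder is almost always active. The next lemma sidesteps them by using a lower bound on $h_y$ only when $\xi_y<1$.

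\begin{lemma}
\label{lem:item}
Every item satisfies $(\xi_y-1)(h_y-Z_y)\le n^2\kappa+n\Delta_y/\kappa$.
\end{lemma}

\begin{proof}
We drop the index $y$.

\medskip\noindent
\textbf{Case (I). $\xi<1$.}
Let $i$ be a member with the largest $p_i$. With probability $Z$, all her rivals are inactive. Let $\alpha$ be the probability that all her rivals are inactive and one of them bids above $\kappa$. If in addition $i$ is inactive, then an inactive bidder wins at a price above $\kappa$. So $\kappa\alpha(1-p_i)\le\Delta^{(3)}$. By Lemma~\ref{lem:headroom},
\[
h~\ge~(1-\kappa)\,G_i(\kappa)~\ge~(1-\kappa)(Z-\alpha)~\ge~Z-\kappa-\alpha.
\]
Since $0<1-\xi\le1-p_i$, we get $(1-\xi)(Z-h)\le\kappa+\Delta/\kappa$.

\medskip\noindent
\textbf{Case (II). $\xi\ge1$.}
Some member has $p_i\ge1/n\ge\kappa$. By right-continuity, there is a smallest $t$ such that, for some $i$, the event $D=\{i\text{ is active and }b_i\le t\}$ has probability at least $\kappa$. By minimality, every member $r$ satisfies $\Pr[r\text{ is active and }b_r<t]\le\kappa$. The definition of $\Delta^{(1)}$ gives
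\[
h\Pr[D]~\le~\Delta^{(1)}+\E\big[\one_D\cdot\one\{b_i\text{ is a highest bid}\}\cdot(1-b_i)\big].
\]
We split the last expectation into two parts.
\begin{itemize}
\item No active rival of $i$ bids $t$ or more. This event is independent of $D$. Its probability is at most $\prod_{r\ne i}\min(1,\,1-p_r+\kappa)\le Z+n\kappa$, with the product taken over members.
\item Some active rival $r$ bids $t$ or more. Then $b_i=b_r=t$ are both highest bids, and at least one of these two active bidders loses. This part contributes at most $\Delta^{(2)}$.
\end{itemize}
Dividing by $\Pr[D]\ge\kappa$ gives $h-Z\le n\kappa+\Delta/\kappa$. The claim follows because $0\le\xi-1\le n$.
\end{proof}

Lemmas~\ref{lem:average} and~\ref{lem:item}, together with $\delta\le\kappa^2$, imply
\begin{equation}
\label{eq:xos:key}
\E_y[(\xi_y-1)Z_y]~\ge~-\delta-n^2\kappa-n\delta/\kappa~\ge~-3n^2\kappa~=~-1/n.
\end{equation}
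Let $\sigma$ be the average of $\Pr[C_i=O_i]$ over all bidders.

\begin{lemma}
\label{lem:own}
$\sigma\le24/\sqrt n$.
\end{lemma}

\begin{proof}
Fix a market. For its member with label $k$, let $\pi_k(\ell)$ and $\sigma_k$ be the probabilities that her clause is slice $\ell$ and her own clause, respectively. Set $\sigma_o=0$ for $o>n$, and let $\bar\sigma=\frac1n\sum_{k\le n}\sigma_k$. Draw an item $(x,o)$ of this market uniformly. Then
\[
p_k=\pi_k(x_k)+\sigma_k\one\{o=k\},\qquad\xi=\sum_k\pi_k(x_k)+\sigma_o,\qquad\E[\xi]=1-\frac{q-n}{q}\,\bar\sigma.
\]

The variables $\pi_1(x_1),\dots,\pi_n(x_n),\sigma_o$ are independent. Their sum $\xi$ is increasing in each of them, whereas $Z'=\zeta(\pi_1(x_1),\dots,\pi_n(x_n),\sigma_o)$ is nonincreasing. Harris's inequality \cite{H60} states that a nondecreasing and a nonincreasing function of independent real variables have nonpositive covariance. Moreover,
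\begin{equation}
\label{eq:xos:free}
\E[Z']~\ge~\E\Big[\prod_k\big(1-\pi_k(x_k)\big)\Big]~\ge~(1-1/n)^n~\ge~1/4.
\end{equation}
Therefore
\[
\E[(\xi-1)Z']~\le~\E[\xi-1]\cdot\E[Z']~\le~-\frac{q-n}{4q}\,\bar\sigma~\le~-\frac{\bar\sigma}{8\sqrt n}.
\]

It remains to compare $Z'$ with $Z$. They are equal when $o>n$. Condition on a value $o\le n$, and let $a=\pi_o(x_o)$. Let $Z''$ be the value of $Z'$ with $a$ replaced by $0$. Both $Z$ and $Z'$ arise from $Z''$ by increasing one argument by $a$. Hence both lie in $[Z''-a,\,Z'']$, and $|Z-Z'|\le a$.

Since $a+\sigma_o\le1$, we also have $|\xi-1|\le1+\sum_{k\ne o}\pi_k(x_k)$. The right side is independent of $a$ and has mean at most $2$, while $\E[a]\le1/n$. So $\E[\,|\xi-1|\cdot|Z-Z'|\,]\le2/n$, and
\[
\E[(\xi-1)Z]~\le~-\frac{\bar\sigma}{8\sqrt n}+\frac2n.
\]
All markets have the same number of items, and $\bar\sigma$ averages to $\sigma$ over the markets. Comparing with \eqref{eq:xos:key} gives $\sigma/(8\sqrt n)\le3/n$.
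\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
An equilibrium exists by Lemma~\ref{lem:xos:focal}. In any equilibrium, Lemma~\ref{lem:commit} gives
\[
\SW/m~\le~\E_y\Pr[\text{some bidder is active on }y]+\delta.
\]
By the middle inequality in \eqref{eq:xos:free}, the slices among the clauses $C_i$ cover at most a $1-(1-1/n)^n$ fraction of the items in expectation. The own clauses cover at most a $\sigma$ fraction. With \eqref{eq:xos:opt} and Lemma~\ref{lem:own},
\[
\frac{\SW}{\OPT}~\le~\frac qn\left(1-\Big(1-\frac1n\Big)^n+\frac{24}{\sqrt n}+\delta\right).
\]
The right side tends to $1-1/e$ as $n\to\infty$.
\end{proof}

\section{Subadditive Valuations}
\label{sec:subadditive}

\begin{theorem}[Tight $\PoS$]
\label{thm:subadditive}
For subadditive valuations, deterministic or independent, the Price of Stability is $1/2$.
\end{theorem}

Here no perturbation is needed. We use the $\PoA$ instance and equilibrium of \cite{CKST16}, which adapt the AND--OR game of \cite{HKMN11}. As in that game, one bidder can be denied all items only at a large total cost.

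\begin{example}[\cite{CKST16}]
There are $m\ge16$ items and two bidders. Bidder~1 values every nonempty set at $a=1/\sqrt m$. Bidder~2 values $M$ at $2$ and every other nonempty set at $1$. Both valuations are subadditive, and $\OPT=2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:subadditive}]
We first check that an equilibrium exists when ties favor bidder~2. On $[0,1/m]$, define the CDFs $F_1(b)=(m-1)b/(1-b)$ and $F_2(b)=(a-1/m)/(a-b)$. Bidder~1 bids according to $F_1$ on one uniformly random item and bids zero elsewhere. Bidder~2 draws one bid from $F_2$ and places it on all items.

If the largest bid of bidder~1 is $b>0$, her utility is at most $(a-b)F_2(b)\le a-1/m$. All-zero bids give her nothing, and her strategy attains $a-1/m$. Bids $(c_y)_{y\in M}$ give bidder~2 the utility
\[
1+\frac1m\sum_y\big((1-c_y)F_1(c_y)-(m-1)c_y\big)~\le~1,
\]
with equality when all $c_y\le1/m$. So this profile is an equilibrium.

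Now take any equilibrium under any priority rule. Expected utilities are nonnegative, so the expected revenue is at most $2$. Hence bidder~2's expected bid on some item is at most $2/m$. By Markov's inequality, a bid of $m^{-3/4}$ by bidder~1 wins this item with probability at least $1-2m^{-1/4}$. Her equilibrium utility is thus at least
\[
(a-m^{-3/4})(1-2m^{-1/4})~\ge~a\,(1-3m^{-1/4}).
\]
Her utility is at most $a$ times the probability that she wins something. So bidder~2 wins all items with probability at most $3m^{-1/4}$, and $\SW\le1+m^{-1/2}+3m^{-1/4}$. Letting $m\to\infty$ gives $\PoS\le1/2$. Proposition~\ref{prop:lower} gives the matching lower bound.
\end{proof}

\end{document}
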